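# A Closed Formula for Renormalization in the Microlocal Approach to Stochastic PDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dappiaggi, Drago, Rinaldi and Zambotti encode the white noise of a non-linear stochastic PDE in a deformation map on an algebra of functional-valued distributions. They construct this map by a double induction, extending distributions at every step. We give a shorter proof of their existence theorem, in which the map is the finite part of Wick's formula. The algebraic identities can be read off the formula, and the analysis reduces to one change of variables. The same argument covers elliptic and parabolic operators in every dimension $d\ge2$.

## 1 Introduction

Solving a semilinear stochastic PDE $E\widehat\psi=\widehat\xi+F[\widehat\psi]$ by iteration produces polynomials in the Gaussian field $P\widehat\xi$, where $P$ is a parametrix of $E$ and $\widehat\xi$ is white noise. Their expectation values involve products of the kernel $P$ which are usually not integrable, so they have to be renormalized.

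In [DDRZ] these polynomials form an algebra $\mathcal A$, and the renormalized expectation is a linear map $\Gamma_{\cdot_Q}$ on $\mathcal A$. The main theorem of that paper, [DDRZ, Thm. 3.1], asserts the existence of this map. Our goal is to prove it by writing the map down. We describe the idea from the side of probability, and its origin from the side of quantum field theory.

### 1.1 The viewpoint from probability theory

Let $\rho$ be a truncated distance function, and set $P_s=\rho^sP$ and $Q_{s,s'}=P_s\circ P_{s'}^{t}$. For large $s$ the field $P_s\widehat\xi$ is continuous, and Wick's formula expresses the expectation of $\tau(f;\varphi+P_s\widehat\xi)$ through the covariance $Q_{s,s}$. We give each copy of $P_s$ in that formula its own parameter and take a finite part at the origin:

$$\Gamma_{\cdot_Q}(\tau)(f;\varphi):=\sum_{N\ge0}\frac1{2^NN!}\,\operatorname{fp}\,\tau^{(2N)}\big(f\otimes Q_{s_1,s_2}\otimes\dots\otimes Q_{s_{2N-1},s_{2N}};\varphi\big).\tag{1.1}$$

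Only the noise is regularized, while the parametrices inside $\tau$ are left alone. Hence (1.1) does not depend on how $\tau$ is written in terms of generators. It acts on the variable $\varphi$ only, and with constant coefficients. This accounts for all the algebraic identities required of $\Gamma_{\cdot_Q}$.

### 1.2 The viewpoint from quantum field theory

The proof in [DDRZ] follows Epstein and Glaser [EG]. It is an induction on the degree in the field and on the nesting depth of $P$. Each step invokes the extension theorem of [BF], chooses the extensions compatibly with functional derivatives, and propagates bounds on wavefront sets and scaling degrees through separate lemmas. The later works [BDR, BCDR] adapt this strategy to other equations, and we know of no different proof. The argument below needs neither the inductions, nor the extension theorem, nor those lemmas. In exchange it uses an auxiliary regularization, which [DDRZ] avoid.

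The tools are classical. Regularization with several parameters and the symmetrized finite part are due to Speer [Sp], see also [GPZ]. The ordering of scales is due to Hepp [He]. The closest earlier work is that of Dang and Zhang [DZ], who continue Feynman amplitudes of Laplace-type operators on manifolds by means of heat kernels, Hepp sectors and spanning trees, and deduce locality. Complex powers of the distance are used in [Da, GHP]. Lemma 2.5 is a short variant of the argument of [Sp, DZ], valid for any parametrix and with a forest of edges left unregularized. Our contribution is this variant and the observation that it yields the theorem through (1.1). We quote only the symbol expansion of a parametrix and two textbook rules for wavefront sets.

Section 2 contains the definitions and the analytic tools, and Section 3 the proof of the theorem. Section 4 is a complement on correlations. The appendix derives the form of the kernel $P$ from its symbol. We do not discuss the uniqueness results of [DDRZ].

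## 2 General Framework

Let $M$ be a manifold without boundary, of dimension $d\ge2$, with a smooth positive density $\mu$. Write $\mathcal D(M)=C_c^\infty(M)$ and $\mathcal E(M)=C^\infty(M)$. We treat two classes of operators together.

1. $E$ is elliptic of second order. We set $D=d$, $t\cdot h=th$ and $\|h\|=|h|$ for $h\in\mathbb R^d$.
2. $M=\mathbb R\times\Sigma$ and $E=\partial_{x_0}-\widetilde E$ is parabolic, with $\widetilde E$ elliptic of second order on $\Sigma$. We use product charts and set $D=d+1$, $t\cdot(h_0,h')=(t^2h_0,th')$ and $\|h\|=(h_0^2+|h'|^4)^{1/4}$.

Charts $U$ need not be connected. Thus, for a finite set $V$, the sets $U^V$ cover $M^V$.

Let $P$ be any two-sided parametrix of $E$. If $M$ is not compact, $P(x,y)$ stands for $P(x,y)\chi(y)$ with a fixed cut-off $\chi\in\mathcal D(M)$, as in [DDRZ]. Then the transpose $P^t$ preserves $\mathcal D(M)$. We set $Q=P\circ P^t$.

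**Definition 2.1:** The space $\mathcal D'(M^\ell;\mathrm{Pol})$ consists of the finite sums $\tau(f;\varphi)=\sum_pu_p(f\otimes\varphi^{\otimes p})$, where $f\in\mathcal D(M^\ell)$, $\varphi\in\mathcal E(M)$, $u_p\in\mathcal D'(M^{\ell+p})$ and each $u_p(f\otimes\cdot)$ has compact support. We denote by $\tau^{(p)}(\cdot\,;\varphi)\in\mathcal D'(M^{\ell+p})$ the $p$-th derivative in $\varphi$, and by $\delta_\psi\tau$ the derivative in the direction $\psi$. Let

$$\mathrm C_k=\Big\{(x,\xi)\in T^*M^k\setminus0\ :\ \sum_{i:\,x_i=q}\xi_i=0\ \text{ for all }q\in M\Big\}.$$

We write $\tau\in\mathcal D'_{\mathrm C}(M^\ell;\mathrm{Pol})$ if $\operatorname{WF}(\tau^{(p)}(\cdot\,;\varphi))\subseteq\mathrm C_{\ell+p}$ for all $p\ge0$ and all $\varphi$.

The *scaling degree* $\operatorname{sd}(u)$ of $u\in\mathcal D'(M^k)$ at the total diagonal is the infimum of those $\omega$ for which, in every chart,

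$$\lambda^\omega u(x+\lambda\cdot y_1,\dots,x+\lambda\cdot y_k)\to0\qquad(\lambda\to0^+)$$

as a distribution in $y$, locally uniformly in $x$. A rescaled test function has $C^m$-norm $O(\lambda^{-kD-2m})$. Therefore

$$\operatorname{sd}(u)\le kD+2m\quad\text{if }u\text{ has order }m.\tag{2.1}$$

**Definition 2.2:** Let $\mathbf 1(f;\varphi)=\int f\mu$, $\Phi(f;\varphi)=\int f\varphi\mu$ and $(P\circledast\tau)(f;\varphi)=\tau(P^tf;\varphi)$. We denote by $\mathcal A$ the smallest $\mathcal E(M)$-module which contains $\mathbf 1$ and $\Phi$ and is closed under $P\circledast$ and under pointwise products.

Equivalently, $\mathcal A$ is spanned by the *tree functionals*

$$\tau(f;\varphi)=\int_{M^V}f(x_o)\prod_{v\in V}\psi_v(x_v)\varphi(x_v)^{k_v}\prod_eP(x_{e_-},x_{e_+})\,d\mu^{V}.\tag{2.2}$$

Here $V$ is the vertex set of a tree with root $o$, the edges $e=(e_-,e_+)$ point away from $o$, $\psi_v\in\mathcal E(M)$ and $k_v\in\mathbb N_0$. Indeed, a product merges two roots and $P\circledast$ adds a new root. We call the factors $\varphi$ in (2.2) *legs*, and we denote by $\mathcal M_1$ the span of the tree functionals with at most one leg.

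### Analytic Tools

Fix a Riemannian metric on $M$, or on $\Sigma$ in the parabolic case. Choose $\rho\colon M^2\to[0,1]$, smooth and positive off the diagonal, which near the diagonal equals $\operatorname{dist}(x,y)$, respectively $((x_0-y_0)^2+\operatorname{dist}(x',y')^4)^{1/4}$. The kernel $P$ is a locally integrable function, and in each chart $U$

$$\rho(x,x+t\cdot h)=t\,r(t,x,h),\qquad P(x,x+t\cdot h)=t^{2-D}\big(a(t,x,h)+b(t,x,h)\log t\big),\tag{2.3}$$

where $r>0$, $a$ and $b$ are smooth on $W=\{t\ge0,\ h\ne0,\ x\in U,\ x+t\cdot h\in U\}$, including at $t=0$. For $\rho$ this is Taylor's formula for $\operatorname{dist}^2$. For $P$ it is the classical kernel expansion, recalled in the appendix. In particular $P_s:=\rho^sP$ is continuous for $\operatorname{Re}s>D-2$.

For a finite set $I$ of $n$ indices consider the connected open set

$$\Omega=\Big\{s\in\mathbb C^I:\ \sum_{i\in J}s_i\notin\mathbb Z\ \text{ for all }\emptyset\ne J\subseteq I\Big\}.$$

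For every ordering $i_1,\dots,i_n$ of $I$ it contains the domain

$$1>2|s_{i_1}|>4|s_{i_2}|>\dots>2^n|s_{i_n}|>0,\tag{2.4}$$

because there $0<|\sum_{i\in J}s_i|<1$.

**Definition 2.3:** The *finite part* $\operatorname{fp}F$ of a function holomorphic on the domains (2.4) is its mean over a torus $\{|s_i|=\varepsilon_i\}$ contained in (2.4), averaged over the $n!$ orderings.

By Cauchy's theorem the radii do not matter. Since $\operatorname{fp}$ is an average over a compact subset of $\Omega$, it preserves locally uniform estimates. It is invariant under permutations of the variables, and $\operatorname{fp}F=F(0)$ if $F$ is holomorphic at $0$. Finally,

$$\operatorname{fp}(F_1F_2)=\operatorname{fp}F_1\,\operatorname{fp}F_2\quad\text{if }F_1,F_2\text{ depend on disjoint sets of variables.}\tag{2.5}$$

Indeed, each torus is a product of two admissible tori, and a uniformly chosen ordering induces independent uniform orderings of the two sets.

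**Definition 2.4:** A *marked graph* $G$ is a finite oriented multigraph without self-loops, some of whose edges are marked, in such a way that the unmarked edges form a forest. We attach a complex variable $s_e$ to each marked edge, put $s_e=0$ for the other edges, and set

$$u_G(s)=\prod_eP_{s_e}(x_{e_-},x_{e_+}).$$

If the variables have large real part, $u_G(s)$ is locally integrable on $M^V$, where $V$ is the vertex set. The marked factors are then continuous, and the forest can be integrated starting from its leaves.

**Lemma 2.5:** *The family $u_G(s)$ continues holomorphically to $\Omega$ with values in $\mathcal D'(M^V)$. For $s$ in a compact subset of $\Omega$, its order is bounded by some $m$. If $G$ is connected, $U$ is a chart and $f\in\mathcal D(U^V)$, then for all $k$, uniformly in such $s$,*

$$\big|u_G(s)\big(fe^{-i\sum_v\xi_vx_v}\big)\big|\le C_k\,(1+|\xi|)^m\Big(1+\Big|\sum_v\xi_v\Big|\Big)^{-k}.\tag{2.6}$$

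*Proof.* By taking tensor products and using a partition of unity, we may assume that $G$ is connected and that $f\in\mathcal D(U^V)$. We absorb the density $\mu$ into $f$ and start with $\operatorname{Re}s$ large.

**Step 1 – One scale for each edge.** Choose $\zeta\in\mathcal D(U)$ equal to $1$ on all projections of $\operatorname{supp}f$. Choose $\theta\in\mathcal D((1,2))$ with $\int\theta(u)\,du/u=1$. Since $\int_0^1\theta(\rho/t)\,dt/t=1$ for $0<\rho\le1$, Equation (2.3) gives, for $x\neq y$,

$$\zeta(x)\zeta(y)P_s(x,y)=\int_0^1t^{s+2-D}(\alpha_0+\alpha_1\log t)\big(s;t,x,t^{-1}\cdot(y-x)\big)\frac{dt}t,\tag{2.7}$$

where $(\alpha_0,\alpha_1)=\zeta(x)\zeta(x+t\cdot h)\,\theta(r)\,r^s\,(a,b)$.

When $x$ and $x+t\cdot h$ lie in $\operatorname{supp}\zeta$, the ratio $r/\|h\|$ is bounded above and away from zero. This holds by compactness for $\|h\|=1$, and in general because $r(t,x,\lambda\cdot h)=\lambda r(\lambda t,x,h)$. So the factor $\theta(r)$ confines $h$ to an annulus. Hence $\alpha_0$ and $\alpha_1$ are smooth and compactly supported on $[0,1]\times\mathbb R^d\times\mathbb R^d$, and entire in $s$.

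**Step 2 – The change of variables.** Insert (2.7) for each of the $n$ edges, and split the integral according to the order of the scales $t_e$. In a given sector, number the edges so that $t_1\le\dots\le t_n$, and put

$$t_e=\beta_e\beta_{e+1}\cdots\beta_n,\qquad\beta\in[0,1]^n,\qquad\prod_e\frac{dt_e}{t_e}=\prod_j\frac{d\beta_j}{\beta_j}.$$

Let $T$ be the set of edges $e$ whose endpoints are not already connected by the edges $1,\dots,e-1$. This is Kruskal's spanning tree [Kr]. The endpoints of any edge $e$ are joined in $T$ by a path of edges $e'\le e$.

Take as coordinates the position $x$ of one vertex and the vectors $h_e=t_e^{-1}\cdot(x_{e_+}-x_{e_-})$ for $e\in T$. The Jacobian is $\prod_{e\in T}t_e^D$, and $x_v=x+L_v(\beta,h)$ with $L_v$ polynomial. Moreover, for *every* edge $e$, summing along its path gives

$$t_e^{-1}\cdot(x_{e_+}-x_{e_-})=\sum_{e'}\pm(\beta_{e'}\cdots\beta_{e-1})\cdot h_{e'},$$

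which is again a polynomial. The sector therefore contributes to $u_G(s)(f)$ a finite sum of terms

$$\int_{[0,1]^n}\prod_j\beta_j^{\nu_j-1}(\log\beta_j)^{l_j}\,g(\beta)\,d\beta,\qquad g(\beta)=\int A(s;\beta,x,h)\,f\big((x+L_v(\beta,h))_v\big)\,dx\,dh.\tag{2.8}$$

Here $A$ is entire in $s$, and smooth with compact support in the other variables. The exponents are

$$\nu_j=s_1+\dots+s_j+2j-D\,\#\{e\le j:\ e\notin T\}.$$

If none of the edges $1,\dots,j$ is marked, they form a forest. They then all belong to $T$, and $\nu_j=2j$. Otherwise $\nu_j\notin\mathbb Z$ on $\Omega$. Thus $\nu_j\notin-\mathbb N_0$ throughout $\Omega$. Also $\operatorname{Re}\nu_j>0$ for large $\operatorname{Re}s$, so the integrals above converge absolutely.

**Step 3 – Integration by parts.** Apply the identity

$$\int_0^1\beta^{\nu-1}g\,d\beta=\frac1\nu\Big(g(1)-\int_0^1\beta^{\nu}g'\,d\beta\Big)$$

$m_0$ times in each variable, and produce the logarithms by differentiating in the $\nu_j$. This continues (2.8) to the region $\operatorname{Re}\nu_j>-m_0$, $\nu_j\notin-\mathbb N_0$, with a locally uniform bound by $\|g\|_{C^{m}}$, where $m=nm_0$. The first two claims follow.

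Now replace $f$ by $fe^{-i\sum\xi_vx_v}$. The phase is $x\sum_v\xi_v+\sum_v\xi_vL_v(\beta,h)$. Each $\beta$-derivative of $g$ costs a factor $1+|\xi|$, and each integration by parts in $x$ gains a factor $(1+|\sum_v\xi_v|)^{-1}$. This proves (2.6). ∎

We shall use two standard rules [Hö, Thms. 8.2.9 and 8.2.13].

- Each component of a covector in $\operatorname{WF}(u_1\otimes u_2)$ is zero or lies in the wavefront set of the corresponding factor.
- Let $\kappa$ be smooth and proper on $\operatorname{supp}u$, and let $(y,\eta)\in\operatorname{WF}(\kappa_*u)$. Then, at some $x\in\kappa^{-1}(y)$, the covector $\kappa^*\eta$ is zero or lies in $\operatorname{WF}(u)$.

**Proposition 2.6:** *The distributions $\widehat u_G:=\operatorname{fp}u_G$ have finite order and the following properties.*

*(a) Locality. Split $V$ into blocks, with induced subgraphs $G_i$, and let $X$ be the set of edges between different blocks. On the open set where $x_{e_-}\ne x_{e_+}$ for all $e\in X$,*

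$$\widehat u_G=\prod_{e\in X}P(x_{e_-},x_{e_+})\ \bigotimes_i\widehat u_{G_i}.$$

*In particular, $\widehat u_G$ extends $\prod_eP(x_{e_-},x_{e_+})$ across the diagonals.*

*(b) $\operatorname{WF}(\widehat u_G)\subseteq\mathrm C_{|V|}$.*

*(c) Power counting. If $G$ is connected and has $n$ edges, then $\operatorname{sd}(\widehat u_G)\le n(D-2)$.*

*Proof.* The order is finite by Lemma 2.5.

(a) The corresponding identity for $u_G(s)$ holds for large $\operatorname{Re}s$, hence on $\Omega$. On the given open set the factors with $e\in X$ are smooth, and entire in $s_e$. Apply (2.5).

(b) Given $x\in M^V$, keep only the edges with $x_{e_-}=x_{e_+}$, and take the connected components as blocks. Near $x$, part (a) expresses $\widehat u_G$ as a smooth multiple of $\bigotimes_i\widehat u_{G_i}$. Each $\widehat u_{G_i}$ obeys (2.6), so every singular covector at $x$ has zero sum over each block. Each set $\{v:x_v=q\}$ is a union of blocks.

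(c) For $y,y'$ in a small ball, replace $\rho$ and $P$ by

$$\lambda^{-1}\rho(x+\lambda\cdot y,x+\lambda\cdot y')\le1\qquad\text{and}\qquad\lambda^{D-2}P(x+\lambda\cdot y,x+\lambda\cdot y').$$

These satisfy (2.3) with $r$, $a+b\log\lambda$ and $b$ evaluated at $(\lambda t,x+\lambda\cdot y,h)$. Apart from the factor $\log\lambda$, these data are smooth in $(x,\lambda)$ up to $\lambda=0$, and $r$ stays positive. The bound in the proof of Lemma 2.5 therefore gives

$$u_G(s)\big((x+\lambda\cdot y_v)_v\big)=O\big(\lambda^{\sum\operatorname{Re}s_e-n(D-2)}|\log\lambda|^n\big)$$

as a distribution in $y$, locally uniformly in $x$ and $s$. Larger balls are reached by multiplying $\lambda$ by a constant. Now compute $\operatorname{fp}$ on arbitrarily small tori. ∎

## 3 Construction of $\mathcal A_{\cdot_Q}$

A *pairing* $\pi$ of a tree functional (2.2) is a possibly empty set of disjoint pairs of legs. For each pair, add a new vertex to the tree and draw a marked edge to it from the vertex of each of the two legs. The result is a marked graph $G_\pi$. Let $k_v^\pi$ be the number of unpaired legs at $v$.

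Items 1–4 below are the statement of [DDRZ, Thm. 3.1]. They do not mention $Q$, and the inclusion map satisfies them as well. The substance of that theorem is that they hold for a renormalization of the Wick contractions. We record this as item 5.

**Theorem 3.1:** *Formula (1.1) defines a linear map $\Gamma=\Gamma_{\cdot_Q}\colon\mathcal A\to\mathcal D'_{\mathrm C}(M;\mathrm{Pol})$ such that:*

1. *$\Gamma(\tau)=\tau$ for all $\tau\in\mathcal M_1$.*
2. *$\Gamma(P\circledast\tau)=P\circledast\Gamma(\tau)$ for all $\tau\in\mathcal A$.*
3. *$\Gamma(\delta_\psi\tau)=\delta_\psi\Gamma(\tau)$ and $\Gamma(\psi\tau)=\psi\Gamma(\tau)$ for all $\tau\in\mathcal A$ and $\psi\in\mathcal E(M)$.*
4. *$\operatorname{sd}(\Gamma(\tau)^{(p)})<\infty$ for all $\tau\in\mathcal A$ and $p\ge1$.*
5. *On a tree functional (2.2), $\Gamma$ is the Wick expansion in which each product of parametrices is replaced by its extension from Proposition 2.6:*

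$$\Gamma(\tau)(f;\varphi)=\sum_\pi\widehat u_{G_\pi}\Big(f(x_o)\prod_{v\in V}\psi_v(x_v)\varphi(x_v)^{k_v^\pi}\Big).\tag{3.1}$$

If $M$ is not compact, (3.1) makes sense because $\chi$ confines every vertex other than $o$ to a compact set.

*Proof.*

**Step 1 – The formula is well defined.** By (2.2), $\tau^{(2N)}(f\otimes\cdot\,;\varphi)$ is a compactly supported measure on $M^{2N}$. For large $\operatorname{Re}s$ it can be evaluated on the continuous function $Q_{s_1,s_2}\otimes\dots\otimes Q_{s_{2N-1},s_{2N}}$. The result depends only on the functional $\varphi\mapsto\tau(f;\varphi)$, and it does so linearly.

For a tree functional, Leibniz' rule writes this result as a sum over ordered $2N$-tuples of distinct legs. Such a tuple determines a pairing $\pi$. Since

$$Q_{s,s'}(x,y)=\int P_s(x,w)P_{s'}(y,w)\,d\mu(w),$$

it contributes $u_{G_\pi}(s)$, evaluated on the function displayed in (3.1). By Lemma 2.5 the sum has a continuation to $\Omega$, which is unique. So (1.1) is well defined and linear.

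Each pairing with $N$ pairs comes from $2^NN!$ tuples. Their contributions differ by permutations of the variables $s_i$, hence have the same finite part. This proves item 5.

**Step 2 – Algebraic properties.** For $\tau\in\mathcal M_1$ only the term $N=0$ is present, which gives item 1.

By Step 1, $\Gamma(\tau)(f;\cdot)$ depends only on $\tau(f;\cdot)$. The operations $P\circledast$ and multiplication by $\psi$ merely replace $f$ by $P^tf$ and by $\psi f$. Hence they commute with $\Gamma$.

The translations $\varphi\mapsto\varphi+\lambda\psi$ preserve $\mathcal A$ and commute with (1.1). On polynomials of bounded degree, $\delta_\psi$ is a finite linear combination of such translations, by Lagrange interpolation. This completes items 2 and 3.

**Step 3 – Microlocal properties.** By (3.1), $\Gamma(\tau)^{(p)}(\cdot\,;\varphi)$ is a finite sum of push-forwards of smooth multiples of the $\widehat u_{G_\pi}$, under maps

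$$\kappa(x)=(x_o,x_{v_1},\dots,x_{v_p})$$

which are proper on their supports. It therefore has finite order, and (2.1) gives item 4.

If $y=\kappa(x)$ and $\xi=\kappa^*\eta$, then $\sum_{i:\,y_i=q}\eta_i=\sum_{v:\,x_v=q}\xi_v$ for every $q\in M$. Proposition 2.6(b) and the push-forward rule now give $\operatorname{WF}(\Gamma(\tau)^{(p)})\subseteq\mathrm C_{p+1}$ for all $p\ge0$. Thus $\Gamma(\tau)\in\mathcal D'_{\mathrm C}(M;\mathrm{Pol})$. ∎

**Remark 3.2:** Formula (3.1) gives $\Gamma(\Phi^2)(f;\varphi)=\Phi^2(f;\varphi)+\widehat P_2(f\otimes1)$, where $\widehat P_2=\operatorname{fp}(\rho^{s_1+s_2}P^2)$ extends $P^2$. This is the first step of the induction in [DDRZ]. If $D\le3$, then $Q_{s,s'}$ is continuous on $M^2$ and holomorphic near $s=s'=0$. In that case (1.1) is the unrenormalized Wick formula.

**Corollary 3.3:** *The map $\Gamma$ is injective. Hence $\mathcal A_{\cdot_Q}:=\Gamma(\mathcal A)$ is a unital, commutative and associative algebra for the product $\Gamma(\tau_1)\cdot_Q\Gamma(\tau_2):=\Gamma(\tau_1\tau_2)$. Moreover,*

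$$\big[\Gamma(\tau_1)\cdot_Q\Gamma(\tau_2)\big](f;\varphi)=\sum_{k\ge0}\frac1{k!}\,\widehat t_k(f\otimes1;\varphi),$$

*where $\widehat t_k(\cdot\,;\varphi)\in\mathcal D'(M^{1+2k})$ coincides, wherever $y_i\ne z_i$ for all $i$, with*

$$\Gamma(\tau_1)^{(k)}(x,y_1,\dots,y_k)\,\Gamma(\tau_2)^{(k)}(x,z_1,\dots,z_k)\prod_{i=1}^kQ(y_i,z_i).$$

*Proof.* By (1.1), $\Gamma(\tau)-\tau$ has lower degree in $\varphi$ than $\tau$. So $\Gamma$ is injective, and it transports the algebra structure of $\mathcal A$.

For the last claim we may take $\tau_1,\tau_2$ to be tree functionals. A term of $\Gamma(\tau_j)^{(k)}$ is indexed by a pairing of $\tau_j$ and an ordered $k$-tuple of unpaired legs. It equals $\operatorname{fp}w_j$, where $w_j$ is the push-forward of Step 3 with $u_G(s)$ in place of $\widehat u_G$. Matching the two $k$-tuples produces every pairing $\pi$ of $\tau_1\tau_2$ with $k$ mixed pairs exactly $k!$ times. Thus the sum formula holds with

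$$\widehat t_k=\sum_{w_1,w_2}\operatorname{fp}\Big[w_1(x,y)\,w_2(x,z)\prod_iQ_{s_i,s_i'}(y_i,z_i)\Big].$$

The bracket continues to $\Omega$, being a push-forward of a smooth multiple of $u_{G_\pi}(s)$.

By (2.6) with $\xi_v=0$ for $v\ne o$, each $w_j$, once tested in its last $k$ variables, is smooth in $x$ and holomorphic in its parameters. Off the diagonal, $Q_{s,s'}$ is smooth, and holomorphic for $\operatorname{Re}s,\operatorname{Re}s'>-2$. This follows by inserting (2.3) near each of the two singular points of its integrand. The factors in the bracket depend on disjoint sets of parameters, so (2.5) concludes the proof. ∎

## 4 Correlations and the $\bullet_Q$ product

Nothing in the proof of Theorem 3.1 requires a single root. Formula (1.1) applies equally to the forest functional $\tau_1\otimes\dots\otimes\tau_\ell$, whose value on $f_1\otimes\dots\otimes f_\ell$ is $\prod_i\tau_i(f_i;\varphi)$. We set

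$$\Gamma_{\bullet_Q}\big(\Gamma(\tau_1)\otimes\dots\otimes\Gamma(\tau_\ell)\big):=\Gamma(\tau_1\otimes\dots\otimes\tau_\ell).$$

**Proposition 4.1:** *The map $\Gamma_{\bullet_Q}$ sends $\mathcal A_{\cdot_Q}^{\otimes\ell}$ to $\mathcal D'_{\mathrm C}(M^\ell;\mathrm{Pol})$ and is the identity for $\ell=1$. It commutes with permutations, with $\delta_\psi$, and with $P\circledast$ in each factor. If $F$ and $F'$ are products of functionals $\tau_i(f_i;\cdot)$, then*

$$\Gamma(FF')=\sum_{k\ge0}\frac1{k!}\big\langle\Gamma(F)^{(k)}\otimes\Gamma(F')^{(k)},Q^{\otimes k}\big\rangle\tag{4.1}$$

*in each of two cases: when $F=\tau(f;\cdot)$ with $\tau\in\mathcal M_1$, and when $F$ and $F'$ depend only on the restrictions of $\varphi$ to two disjoint compact sets.*

*Proof.* The claims preceding (4.1) follow from Steps 1–3 of Theorem 3.1. For (4.1), sort the pairings as in Corollary 3.3. In the first case only $k\le1$ occurs and $F^{(1)}$ is a test function. By (2.3), $Q_{s,s'}$ sends it to a smooth function, holomorphically for $\operatorname{Re}s,\operatorname{Re}s'>-2$. In the second case $Q_{s,s'}$ is evaluated only off the diagonal. In both cases (2.5) applies. ∎

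**Remark 4.2:** These are properties (i)–(iv) of [DDRZ, Thm. 4.4], with one difference. Property (ii) asks for (4.1) as soon as the test functions have disjoint supports. For polynomials in $\Phi$ this is our second case. For general elements we do not claim it, since the right-hand side may be undefined. For example, two copies of $P\circledast\Phi^2$ produce $Q^2$, which is not locally integrable in the elliptic case with $d\ge8$.

## Appendix: The kernel of a parametrix

We quote the symbol expansion of a parametrix. See [Hö, §18.1] for the elliptic case, and [Pi] or [Po, §1] for the parabolic one. In a chart, up to a smooth factor coming from $\mu$ and $\chi$,

$$P(x,x+h)=\sum_{j<J}\int e^{-ih\xi}\,\omega(\xi)\,\sigma_j(x,\xi)\,d\xi+R_J(x,h).$$

Here $\sigma_j$ is smooth for $\xi\ne0$ and satisfies $\sigma_j(x,t\cdot\xi)=t^{-2-j}\sigma_j(x,\xi)$. The smooth function $\omega$ vanishes near $0$ and equals $1$ near infinity. For every $k$, the remainder $R_J$ is $C^k$ once $J$ is large.

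To deduce (2.3), take $\omega(\xi)=\int_0^1\theta(u\|\xi\|)\,du/u$, with $\theta$ as in Lemma 2.5. Let $g_j(x,\cdot)$ be the Fourier transform of $\theta(\|\xi\|)\sigma_j(x,\xi)$, a Schwartz function, and put $\nu=2+j-D$. The $j$-th term equals $\int_0^1u^{\nu-1}g_j(x,u^{-1}\cdot h)\,du$, which converges in $L^1(dh)$. Its value at $t\cdot h$, multiplied by $t^{D-2}$, is

$$t^j\int_t^\infty v^{-\nu-1}g_j(x,v\cdot h)\,dv=a_j(t,x,h)+t^jb_j(x,h)\log t.$$

The functions $a_j$ and $b_j$ are smooth for $t\ge0$ and $h\ne0$. This follows from Taylor's formula for $g_j(x,v\cdot h)$ at $v=0$, since $j\ge\nu$.

By Borel's lemma, choose a smooth $b$ with Taylor series $\sum_jt^jb_j$ at $t=0$. Then $a:=t^{D-2}P(x,x+t\cdot h)-b\log t$ satisfies

$$a=\sum_{j<J}a_j+t^{D-2}R_J(x,t\cdot h)-\Big(b-\sum_{j<J}t^jb_j\Big)\log t.$$

The right-hand side is $C^k$ on $W$ for large $J$. Hence $a$ is smooth.
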